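\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Ob}[1]{\overline{O}_{#1}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\modG}{\operatorname{mod}_{\GL}(\D_X)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
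\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Iterated local cohomology and symmetric determinantal rings]{Iterated local cohomology of equivariant $\D$-modules and Lyubeznik numbers for symmetric determinantal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the local cohomology with determinantal support of every equivariant coherent $\D$-module on the spaces of general, skew-symmetric and symmetric complex matrices. In positive cohomological degree the answer is always a direct sum of underived direct images of rank one local systems on orbits, and we find the multiplicities. This determines all iterated local cohomology groups. Those arising from a simple module are also determined as mixed Hodge modules. In particular we obtain the Lyubeznik numbers of the rings defined by the minors of a generic symmetric matrix, the classical case left open by the work of L\H{o}rincz--Raicu and Perlman.
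\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout the paper $X$ is one of the following spaces of complex matrices, with a group $\GL$ acting by change of basis, and with orbits $O_0,\dots,O_N$:
\begin{itemize}
\item \defi{general}: $X=\C^m\oo\C^n$ with $m\geq n$, $\GL=\GL_m\times\GL_n$, $N=n$, and $O_p$ is the locus of rank $p$;
\item \defi{skew-symmetric}: $X=\bigwedge^2\C^n$, $\GL=\GL_n$, $N=\fl{n/2}$, and $O_p$ is the locus of rank $2p$;
\item \defi{symmetric}: $X=\Sym^2\C^n$, $\GL=\GL_n$, $N=n$, and $O_p$ is the locus of rank $p$.
\end{itemize}
We put $S=\C[X]$, $d=\dim X$ and $d_p=\dim O_p$. Our aim is to decompose into indecomposables the \defi{iterated local cohomology groups}
\begin{equation}\label{eq:iterated}
H^{\bullet}_{\Ob{i_1}}(H^{\bullet}_{\Ob{i_2}}(\cdots H^{\bullet}_{\Ob{i_r}}(M)\cdots))
\end{equation}
of an arbitrary object $M$ of the category $\modG$ of equivariant coherent $\D_X$-modules.

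For general matrices, L\H{o}rincz and Raicu \cite{LR20} solved this problem when $M$ is simple or a quotient of $S_{\det}$, and deduced the Lyubeznik numbers of generic determinantal rings. Perlman described the mixed Hodge structure on the local cohomology of the simple modules in that case \cite{Per24}. For skew-symmetric matrices he found the indecomposable summands of $H^\bullet_{\Ob t}(S)$ and the Lyubeznik numbers \cite{Per20}. For symmetric matrices, the composition factors of $H^\bullet_{\Ob t}(S)$ are due to Raicu and Weyman \cite{RW16}, and their weights were recently computed in \cite{Per26}. The Lyubeznik numbers depend also on the extensions between these factors, and they are recorded as unknown in \cite[Section~1]{LR-BM}.

In the general and skew-symmetric cases the only irreducible equivariant local system on $O_p$ is the trivial one, $\mc L_p^0$. In the symmetric case with $p>0$ there is one more, $\mc L_p^1$, given by the determinant character of the orthogonal factor $\mathrm O(p)$ of the stabilizer, and we set $\mc L_0^1=\mc L_0^0$. The letter $\e$ will stand for $0$ or $1$ in the symmetric case, and for $0$ otherwise. We write $j_p:O_p\to X$ for the inclusion, $D_p^\e$ for the simple $\D_X$-module attached to $\mc L_p^\e$, and
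\[Q_p^\e=H^0(j_{p*}\mc L_p^\e)\]
for the underived $\D$-module direct image, whose socle is $D_p^\e$. We drop the superscript when $\e=0$. Each $Q_p^\e$ is either simple or a quotient of $S_f\cdot f^{\e/2}$, where $f$ is the determinant or the Pfaffian (see Section~\ref{subsec:category}). Extending the notation of \cite{LR20}, we let $\add(Q)$ be the class of finite direct sums of the modules $Q_p^\e$.

\begin{theorem}\label{thm:structure}
For each of the three types of matrices, every $M\in\modG$, every $t$ and every $j\geq 1$, we have
\[H^j_{\Ob t}(M)\in\add(Q).\]
\end{theorem}

Degree zero has to be excluded, since $H^0_{\Ob t}(M)=M$ whenever $M$ is supported in $\Ob t$. The classes of the modules $Q_p^\e$ form a basis of the Grothendieck group of $\modG$, so Theorem~\ref{thm:structure} reduces the computation of higher local cohomology to that of the generating functions
\[H_t(M;q)=\sum_{j\geq 0}[H^j_{\Ob t}(M)]\cdot q^j.\]
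If $M$ is supported in $\Ob t$ then $H_t(M;q)=[M]$. The next theorem covers all other cases in which $M$ is simple.

\begin{theorem}\label{thm:simples}
\begin{enumerate}
\item[(a)] Let $(a,b)=(2,m-n)$ for general matrices and $(a,b)=(4,2n-4N)$ for skew-symmetric matrices, and put $\gamma(i)=i+a\binom i2$. For $0\leq t<p\leq N$,
\begin{equation}\label{eq:standard}
H_t(D_p;q)=\sum_{s=0}^t[D_s]\cdot q^{\gamma(p-t)+b(p-s)}\binom{N-s}{p-s}_{q^a}\binom{p-1-s}{t-s}_{q^a}.
\end{equation}
\item[(b)] Let $X=\Sym^2\C^n$, $\delta\in\{0,1\}$ and $0\leq t<p\leq(n-\delta)/2$. Then
\[H_{2t+\delta}(D^1_{2p+\delta};q)=H_{2t+\delta+1}(D^1_{2p+\delta};q)\]
is given by \eqref{eq:standard} for skew-symmetric matrices of size $n-\delta$, with $D_s$ replaced by $D^1_{2s+\delta}$. Moreover $H_0(D^1_r;q)=0$ for $r$ odd.
\item[(c)] Let $X=\Sym^2\C^n$ and $0\leq t<p\leq n$. Put $u=q^{-4}$, $k=\lceil(n-p)/2\rceil$, and for each $s$ let $x=\fl{(p-s)/2}$ and $y=\fl{(t-s)/2}$. Then
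\[H_t(D_p;q)=\sum_{s=0}^t[D_s]\cdot q^{d_p-d_s-y(2y+3)}\cdot G_s,\]
where $G_s$ is given by the table
\[\renewcommand{\arraystretch}{1.7}
\begin{array}{c|cc}
 & t-s\text{ even} & t-s\text{ odd}\\ \hline
p-s\text{ even} & \binom{x+k}{x}_u\binom{x-1}{y}_u & u^x\binom{x+k-1}{x}_u\binom{x-1}{y}_u\\
p-s\text{ odd} & \binom{x-y+k}{k}_u\binom{\fl{(n-s-1)/2}}{y}_u & 0
\end{array}\]
\end{enumerate}
\end{theorem}

For general matrices, (a) is \cite[Theorem~1.1]{LR20}. The case $p=N$ of (a) and (c) is in \cite{RW16}, and the case $t=0$ amounts to the known intersection cohomology of the orbit closures (see \cite{LR22}).

\begin{example}
For symmetric $3\times3$ matrices we get
\[H_1(D_2;q)=[D_0]\cdot q+[D_1]\cdot q^2,\qquad H_1(D_2^1;q)=[D_0]\cdot q^3.\]
The first formula involves modules $D_s$ with $s$ of both parities. This does not happen for the local cohomology of $S$, and it is the main difficulty in proving (c).
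\end{example}

To iterate we need the local cohomology of the modules $Q_p^\e$. The quotient $Q_p^\e/D_p^\e$ is zero or of the form $Q_{p'}^\e$ with $p'<p$, so part (a) below is a recursion that computes it. We regard $\mc L_p^\e$ as a variation of Hodge structure of type $(0,0)$. Then $D_p^\e$ is a pure Hodge module of weight $d_p$, and $Q_p^\e$ is a mixed Hodge module. Let $\kappa(i)=\fl{i/2}$ in the symmetric case, and $\kappa(i)=i$ otherwise.

\begin{theorem}\label{thm:Q}
Let $0\leq t<p\leq N$.
\begin{enumerate}
\item[(a)] We have $H_t(Q_p^\e;q)=H_t(D_p^\e;q)-q\cdot H_t(Q_p^\e/D_p^\e;q)$.
\item[(b)] If $M$ is $D_p^\e$ or $Q_p^\e$, then the mixed Hodge module $H^j_{\Ob t}(M)$ is a direct sum of copies of the Tate twists
\[Q_s^\e\left(\frac{d_s-d_p-j-\kappa(t-s)}{2}\right),\qquad 0\leq s\leq t.\]
\end{enumerate}
\end{theorem}

For general matrices and $M=D_p$, part (b) is \cite[Theorem~3.1]{Per24}. Theorem~\ref{thm:arbitrary} expresses $H_t(M;q)$ for any indecomposable $M$ in terms of the functions $H_t(Q_p^\e;q)$, which completes the description of \eqref{eq:iterated}.

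The \defi{Lyubeznik numbers} \cite{Lyu93} of the local ring of $\Ob p$ at the origin, and their generating function, are defined by
\[H^i_{O_0}(H^{d-j}_{\Ob p}(S))=D_0^{\oplus\lambda_{i,j}},\qquad L_p(q,w)=\sum_{i,j}\lambda_{i,j}\cdot q^iw^j.\]

\begin{theorem}\label{thm:lyub}
Let $X=\Sym^2\C^n$, so that $d_s=s(2n+1-s)/2$. We have $L_{n-1}(q,w)=(qw)^{d-1}$. If $p\leq n-2$, and if $n'\in\{n-1,n\}$ has the same parity as $p$, then
\[L_p(q,w)=\sum_{\substack{0\leq s\leq p\\ s\equiv p\ (\mathrm{mod}\ 2)}}(qw)^{d_s}\binom{\fl{n'/2}}{\fl{s/2}}_{q^{-4}}\cdot w^{\frac{(p-s)(p-s+3)}{2}}\binom{(n'-s-2)/2}{(p-s)/2}_{w^4}.\]
\end{theorem}

By Theorem~\ref{thm:Q}(b), the contribution of the index $s$ to $\lambda_{i,j}$ is of Tate type and has weight $2d+i-j+(p-s)/2$. So the formula also gives the Hodge--Lyubeznik numbers of \cite{GLS25}.

\begin{example}
Consider symmetric $7\times7$ matrices of rank at most $4$, so that $d=28$. The non-zero local cohomology groups of $S$ are $H^6_{\Ob4}(S)=Q_4$, $H^{10}_{\Ob4}(S)=Q_2$ and $H^{14}_{\Ob4}(S)=Q_0$, of lengths $3$, $2$ and $1$. We obtain
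\[L_4(q,w)=w^{14}+(q^5+q^9+q^{13})\cdot w^{18}+(q^{14}+q^{18}+q^{22})\cdot w^{22}.\]
\end{example}

We take from \cite{LR20} the use of $\add(Q)$ and the induction on the size of the matrices, and from \cite{Per24} the idea of comparing weights as the support varies. In place of the syzygy and Bott calculations of \cite{LR20}, we start from local cohomology along a single orbit. The Fourier transform relates it to the cohomology of a complex, quaternionic or real Grassmannian. The fact that this cohomology is a cyclic module over the characteristic classes is what forces the direct sum decompositions.

Section~\ref{sec:prelim} collects background on equivariant $\D$-modules and weights, and Section~\ref{sec:orbits} treats single orbits. In Section~\ref{sec:simples} we pass to orbit closures and prove Theorem~\ref{thm:simples}. Theorems~\ref{thm:structure}, \ref{thm:Q} and \ref{thm:lyub} are proved in Section~\ref{sec:modules}.

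\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian binomial coefficients}

We let $\binom ij_q=\prod_{l=1}^{j}(1-q^{i-l+1})/(1-q^l)$ if $0\leq j\leq i$, and $\binom ij_q=0$ otherwise. We will use the relation $\binom ij_{q^{-1}}=q^{-j(i-j)}\binom ij_q$ and the identities
\begin{gather}
\binom ij_q=q^j\binom{i-1}{j}_q+\binom{i-1}{j-1}_q=\binom{i-1}{j}_q+q^{i-j}\binom{i-1}{j-1}_q\qquad(i\geq1),\label{eq:pascal}\\
\binom il_q\binom{i-l}{j-l}_q=\binom ij_q\binom jl_q.\label{eq:trinomial}
\end{gather}

\subsection{The category of equivariant $\D$-modules}\label{subsec:category}

The following description is taken from \cite[Sections~2 and~5]{LW19} and \cite{Rai16}. If $X$ is general with $m>n$, or skew-symmetric with $n$ odd, then $\modG$ is semi-simple. In the other cases we call $X$ \defi{regular}, and we let $f$ be the determinant (the Pfaffian if $X$ is skew-symmetric). The module
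\[P^\e=Q_N^\e=S_f\cdot f^{\e/2}\]
is then uniserial. Its composition factors, listed from the socle to the top, are
\begin{equation}\label{eq:chains}
\begin{array}{ll}
D_N,\ D_{N-1},\ D_{N-2},\ \dots,\ D_0&\text{(general or skew-symmetric)},\\[2pt]
D_n,\ D_{n-1},\ D_{n-3},\ D_{n-5},\ \dots&\text{(symmetric, $\e=0$)},\\[2pt]
D^1_n,\ D^1_{n-2},\ D^1_{n-4},\ \dots&\text{(symmetric, $\e=1$)}.
\end{array}
\end{equation}
We call this list the \defi{chain} of $P^\e$ and rewrite it as $C_\ell,\dots,C_0$. Here $\ell=\ell^\e(N)$, where in the three respective cases
\begin{equation}\label{eq:ell}
\ell^0(r)=r,\qquad \ell^0(r)=\lceil r/2\rceil,\qquad \ell^1(r)=\fl{r/2}.
\end{equation}
Each chain is the set of simple objects of a block of $\modG$, and all other blocks are semi-simple. The block of $P^\e$ is equivalent to the category of finite-dimensional representations of the quiver
\[(0)\underset{\beta_1}{\overset{\alpha_1}{\rightleftarrows}}(1)\underset{\beta_2}{\overset{\alpha_2}{\rightleftarrows}}\cdots\underset{\beta_\ell}{\overset{\alpha_\ell}{\rightleftarrows}}(\ell),\qquad \alpha_i\beta_i=0=\beta_i\alpha_i,\]
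with $C_i$ at the vertex $(i)$. The indecomposable representations are the \defi{strings}: they are one-dimensional on an interval of vertices and zero elsewhere, and exactly one of the two arrows between adjacent vertices of the interval is non-zero.

By adjunction, $Q_p^\e$ is the injective envelope of $D_p^\e$ among the equivariant modules supported in $\Ob p$. So $Q_p^\e=D_p^\e$ if $D_p^\e$ belongs to no chain. If $D_p^\e=C_i$, then $Q_p^\e$ is the string on $(0),\dots,(i)$ whose non-zero arrows are $\alpha_1,\dots,\alpha_i$. This is the quotient of $P^\e$ with socle $C_i$, and it is also the projective cover of $C_0$ among the equivariant modules supported in $\Ob p$. In particular $P^\e$ is the projective cover of $C_0$ in $\modG$. The next lemma is proved for general matrices in \cite[Section~6]{LR20}.

\begin{lemma}\label{lem:addQ}
The class $\add(Q)$ is closed under quotients and extensions in $\modG$.
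\end{lemma}

\begin{proof}
It suffices to show that a representation of the quiver lies in $\add(Q)$ if and only if all the $\alpha_i$ are surjective. If they are, then $\beta_i\alpha_i=0$ forces $\beta_i=0$, and a sequence of surjective linear maps is a direct sum of intervals starting at $(0)$. The converse is clear.
\end{proof}

We need two further known facts. The first is contained in the character formulas of \cite[Sections~4--6]{Rai16}, and the second in \cite[Main Theorem]{RW16}.
\begin{enumerate}
\item[(F1)] Index the irreducible $\GL$-representations so that those occurring in $S$ correspond to partitions. Then $P^\e$ is a multiplicity-free sum of representations $\mathbb S_\lambda$ (respectively $\mathbb S_\lambda\oo\mathbb S_\lambda$ for general matrices), with $\lambda\in\mathbb Z^n$ dominant. Each non-zero proper $\D_X$-submodule of $P^\e$ is the sum of the components that satisfy a single inequality of the form $\lambda_i\geq c$.
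\item[(F2)] If $X$ is symmetric and $t<n$, then the composition factors of $H^\bullet_{\Ob t}(S)$ are among $D_t,D_{t-2},D_{t-4},\dots$
\end{enumerate}

\subsection{The inductive structure}\label{subsec:slices}

Fix $0\leq s\leq N$. Let $X_s\subseteq X$ be the open set where the upper left block of size $s$ (size $2s$ in the skew-symmetric case) is invertible. Taking the Schur complement of this block gives an isomorphism
\begin{equation}\label{eq:product}
X_s\simeq A\times X',\qquad O_p\cap X_s\simeq A\times O'_{p-s},
\end{equation}
where $A$ is smooth of dimension $d_s$, and $X'$ is a smaller space of matrices of the same kind, with $N'=N-s$. Primes will always refer to $X'$. We embed $X'$ in $X$ as the \defi{slice} of block diagonal matrices whose first block is the identity (the standard symplectic matrix in the skew-symmetric case). The slice is transverse to the orbits, so restriction to it is an exact functor $\res_s$ on equivariant modules. It commutes with local cohomology along locally closed unions of orbits, and it lowers weights by $d_s$. It sends $D_p^\e$ to $D'^{\,\e}_{p-s}$ if $p\geq s$, and to zero otherwise.

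We say that a module has \defi{type} $\e$ if all its composition factors are of the form $D_s^\e$.

\begin{lemma}\label{lem:type}
If $Z$ is a locally closed union of orbits, then $H^j_Z(D_p^\e)$ has type $\e$.
\end{lemma}

\begin{proof}
We may assume that $X$ is symmetric. For $s\geq1$ the matrix $\operatorname{diag}(-1,1,\dots,1)\in\GL$ fixes the slice pointwise, so it acts on the restriction of any equivariant module. It acts on $\res_s(D_p^\e)$ by $(-1)^\e$, hence by the same scalar on $\res_s(H^j_Z(D_p^\e))$. This rules out the composition factor $D_s^{1-\e}$.
\end{proof}

If $X$ is regular and $M$ has type $\e$, we write $M^{\ch}$ for the component of $M$ in the block of $P^\e$. The remaining composition factors of $M$ lie in semi-simple blocks or are equal to $D_0=Q_0$. Therefore
\begin{equation}\label{eq:ch}
M\in\add(Q)\iff M^{\ch}\in\add(Q).
\end{equation}

The Fourier transform $\F$ is an equivalence between equivariant $\D$-modules on $X$ and on the dual space $X^\vee$, and $\F(D_0)=\mc O_{X^\vee}$. Fix a point $\xi$ in the dense orbit of $X^\vee$, with stabilizer $\GL_\xi$, and let
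\[V(M)=\bigl(\F(M)|_\xi\bigr)^{\GL_\xi},\qquad V_s(M)=V(\res_s M).\]
These functors are exact, and $\dim V(M)$ is the multiplicity of $D_0$ in $M$. If $M$ has type $\e$, then $\dim V_s(M)$ is the multiplicity of $D_s^\e$. A morphism is zero, or surjective, if and only if it becomes so under every $V_s$. For a complex $K$ with equivariant cohomology we put
\[V^j(K)=V(H^j(K)),\qquad \Phi(K)=\sum_j\dim V^j(K)\cdot q^j.\]

\subsection{Weights}\label{subsec:weights}

We use Saito's mixed Hodge modules \cite{Sai90} (see also \cite[Section~8.3]{HTT08}), and all direct and inverse images are derived. Recall that $g_*$ and $g^!$ preserve lower bounds on weights, that $g_!$ and $g^*$ preserve upper bounds, and that a pure complex is the direct sum of its shifted cohomology modules. For a locally closed inclusion $i:Z\to X$ we have $R\Gamma_Z=i_*i^!$. We set
\[J_r^\e=j_{r*}\mc L_r^\e=R\Gamma_{O_r}(D_r^\e),\]
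which is a complex with cohomology in non-negative degrees.

A complex $K$ has \defi{level} $\omega$ at $D_s^\e$ if, for all $j$, the composition factor $D_s^\e$ occurs in $\gr^W_iH^j(K)$ only when $i=\omega+j$. We define level $\leq\omega$ and level $\geq\omega$ in the same way. If $K_1$ and $K_2$ have different levels at $D_0$, then any morphism $K_1\to K_2$ of complexes of mixed Hodge modules induces zero on $V^\bullet$. We call $K$ \defi{Tate} if the simple subquotients of its cohomology are Tate twists of the modules $D_s^\e$.

\begin{lemma}\label{lem:purity}
For $t\leq p$ we have
\[R\Gamma_{O_t}(D_p^\e)\simeq\bigoplus_i W_i\oo J_t^\e[-i],\]
where $W_i$ is a pure Hodge structure of weight $d_p-d_t+i$, and $W_i\oo D_0'\simeq H^i_{O'_0}(D'^{\,\e}_{p-t})$ on the slice at $O_t$.
\end{lemma}

\begin{proof}
For $t=0$ this is the standard contraction argument. Since the orbits are stable under scaling, the stalk at the origin of the intersection complex equals its hypercohomology on $X$. The stalk has weights $\leq d_p$ and the hypercohomology has weights $\geq d_p$, so both are pure. By duality $j_0^!D_p^\e$ is pure.

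Applying this on the slice, we see that $j_t^!D_p^\e$ is pure, so it is the sum of its shifted cohomology modules. By Lemma~\ref{lem:type} their underlying local systems are sums of copies of $\mc L_t^\e$. A polarizable variation of Hodge structure with trivial monodromy is constant, so they have the form $W_i\oo\mc L_t^\e$. It remains to apply $j_{t*}$.
\end{proof}

The weights of $P^\e$ are known (see \cite{PR21,LY25}). We include a short proof of what we need.

\begin{lemma}\label{lem:weightsP}
The composition factor $C_i$ of $P^\e$ has weight $d+\ell-i$. If $C_i=D_p^\e$, then the quotient of $P^\e$ with socle $C_i$ is a Tate twist of $Q_p^\e$.
\end{lemma}

\begin{proof}
Since $P^\e$ is uniserial, its weight filtration is its composition series, and $C_\ell$ has weight $d$. Let $\Ob s$ be the support of $C_{i-1}$. The subquotient with factors $C_i,C_{i-1}$ has no submodule supported in $\Ob s$, so the connecting map $C_{i-1}\to H^1_{\Ob s}(C_i)$ is injective. Restricting to $O_s$ and using Lemma~\ref{lem:purity}, we find that the weight of $C_{i-1}$ exceeds that of $C_i$ by one. The quotient with socle $C_i$ restricts on $O_p$ to a Tate twist of $\mc L_p^\e$, and the last claim follows by adjunction.
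\end{proof}

\begin{lemma}\label{lem:split}
Let $M$ be a Tate mixed Hodge module whose underlying $\D_X$-module has type $\e$ and lies in $\add(Q)$. Suppose that for each $s$ all copies of $D_s^\e$ in $M$ have the same weight. Then $M$ is a direct sum of Tate twists of the modules $Q_s^\e$.
\end{lemma}

\begin{proof}
Let $\Ob p$ be the support of $M$. Then $M|_{O_p}=\mc L_p^\e(k)^{\oplus\mu}$ for some $k$ and $\mu$. With $Q=Q_p^\e(k)$, adjunction gives a morphism $\varphi:M\to Q^{\oplus\mu}$, which is a split surjection of $\D_X$-modules. The space $\Hom_{\D}(Q,M)$ carries a functorial mixed Hodge structure, and maps from $\Q(0)$ into it are the morphisms of mixed Hodge modules $Q\to M$. As $Q$ is projective with simple top among the equivariant modules supported in $\Ob p$, the hypothesis makes this Hodge structure an iterated extension of copies of a single $\Q(i)$. It surjects onto $\Hom_\D(Q,Q^{\oplus\mu})=\Q(0)^{\oplus\mu}$, so it is a direct sum of copies of $\Q(0)$. Hence $\varphi$ splits as a map of mixed Hodge modules, and we conclude by induction on the length.
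\end{proof}

\section{Local cohomology along a single orbit}\label{sec:orbits}

In this section we prove the following description of the complexes $J_r^\e$.

\begin{theorem}\label{thm:orbit}
Let $N\geq1$ and $0\leq r\leq N$.
\begin{enumerate}
\item[(a)] For general and skew-symmetric matrices, with $(a,b)$ as in Theorem~\ref{thm:simples},
\[\Phi(J_r)=q^{br}\binom Nr_{q^a}.\]
For symmetric matrices, $\Phi(J_r^1)=0$ if $r$ is odd, and $\Phi(J^1_{2y})$ equals $\Phi(J_y)$ for skew-symmetric matrices of the same size. Moreover, if $r=2y+\delta$ with $\delta\in\{0,1\}$, then
\[\Phi(J_r)=q^{d_r-y(2y+3)-\delta}\binom{\fl{(n-1)/2}}{y}_{q^{-4}}.\]
\item[(b)] The complex $J_r^\e$ is Tate, and it has level $d_r+\ell^\e(r)$ at $D_0$, with $\ell^\e$ as in \eqref{eq:ell}.
\item[(c)] The cohomology modules of $J_r^\e$ lie in $\add(Q)$.
\end{enumerate}
\end{theorem}

The case $r=0$ is trivial, so we assume that $r\geq1$.

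\subsection{The Fourier transform of $P^\e$}

The next lemma is an instance of a general fact about prehomogeneous vector spaces \cite{Gyo91}.

\begin{lemma}\label{lem:fourier}
Suppose that $X$ is regular, and let $v$ be the inclusion of the dense orbit in $X^\vee$. The Fourier transform of the surjection $P^\e\to C_0$ is the natural map $v_!\chi\to v_{!*}\chi$, where $\chi$ is an equivariant local system of rank one. It is non-trivial exactly when $X$ is symmetric and $n+\e$ is even.
\end{lemma}

\begin{proof}
For all $k\gg0$ the element $f^{\e/2-k}$ generates $P^\e$, so its image in $C_0$ is non-zero. By Cayley's identity, $f(\partial)f^{z}$ is a non-zero multiple of $f^{z-1}$ for all but finitely many $z$. Hence $f(\partial)$ is not locally nilpotent on $C_0$. The simple module $\F(C_0)$ therefore has full support, so it has the form $v_{!*}\chi$. The equivalence $\F$ preserves projective covers, and the projective cover of $v_{!*}\chi$ is $v_!\chi$ by adjunction ($v$ is affine). Finally, $\chi$ is trivial if and only if $C_0=D_0$, and we can read this off from \eqref{eq:chains}.
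\end{proof}

\subsection{Non-degenerate subspaces}

In the general, skew-symmetric and symmetric case respectively, let
\[B=\Gr(r,\C^m)\times\Gr(r,\C^n),\qquad B=\Gr(2r,\C^n),\qquad B=\Gr(r,\C^n).\]
We view $\xi\in X^\vee$ as a bilinear form of maximal rank. Let $U\subseteq B$ be the open set of subspaces $R$ (or pairs $(R_1,R_2)$) on which $\xi$ is non-degenerate. If $X$ is symmetric and $r+\e$ is even, let $\chi$ be the $\GL_\xi$-equivariant local system on $U=\mathrm O(n)/(\mathrm O(r)\times \mathrm O(n-r))$ given by the determinant of $\mathrm O(r)$. In all other cases let $\chi$ be trivial.

\begin{lemma}\label{lem:U}
The space $H^\bullet(U,\chi)^{\GL_\xi}$ is pure of weight $i$ in each degree $i$. It is either zero, or free of rank one over a quotient of $H^\bullet(B)$ that satisfies Poincar\'e duality. Its Poincar\'e polynomial is $\binom nr_{q^2}$ for general matrices and $\binom Nr_{q^4}$ for skew-symmetric matrices. For symmetric matrices, with $y=\fl{r/2}$, it is given by the table
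\[\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cc}
 & r\text{ even} & r\text{ odd}\\ \hline
\e=0 & q^r\binom{\fl{(n-1)/2}}{y}_{q^4} & \binom{\fl{(n-1)/2}}{y}_{q^4}\\
\e=1 & \binom{\fl{n/2}}{y}_{q^4} & 0
\end{array}\]
\end{lemma}

\begin{proof}
In the general case the projection $U\to\Gr(r,\C^n)$ is a bundle of affine spaces. In the skew-symmetric case with $n$ even, $U=\mathrm{Sp}_{n}/(\mathrm{Sp}_{2r}\times\mathrm{Sp}_{n-2r})$ retracts onto the Grassmannian of $r$-planes in $\mathbb H^N$. For $n$ odd, $U$ is a bundle of affine spaces over the corresponding variety for $\C^n/\ker\xi$. In these cases $\GL_\xi$ is connected and $H^\bullet(U)$ is generated by Chern classes of tautological bundles, so all the claims follow.

In the symmetric case the statement is immediate if $r=n$, since $U$ is a point. Let $c=n-r>0$. Then $U$ retracts onto the real Grassmannian, and the determinant of $\mathrm O(r)$ defines the double cover $\widetilde U$, which retracts onto the Grassmannian of oriented $r$-planes. We recall the classical description of its cohomology (see \cite[Chapter~XI]{GHV76}). The total Pontryagin classes $\mathfrak p,\mathfrak p'$ of $R$ and $R^\perp$ generate the algebra
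\[\Pi=\C[\mathfrak p_1,\dots,\mathfrak p_{y},\mathfrak p'_1,\dots,\mathfrak p'_{\fl{c/2}}]/(\mathfrak p\mathfrak p'=1).\]
This is the cohomology ring of $\Gr(y,\C^{y+\fl{c/2}})$ with doubled degrees. It is a quotient of $H^\bullet(B)$ because $\mathfrak p_i=\pm c_{2i}(R)$. The $\Pi$-module $H^\bullet(\widetilde U)$ is the direct sum of $\Pi$ and of
\begin{itemize}
\item $\Pi\cdot e$ if $r$ is even, where $e$ is the Euler class of $R$;
\item $\Pi\cdot e'$ if $c$ is even, where $e'$ is the Euler class of $R^\perp$;
\item $\Pi\cdot z$ if $r$ and $c$ are both odd, where $z$ has degree $n-1$.
\end{itemize}
The annihilator of $e$ is zero if $c$ is odd, and it is $(\mathfrak p'_{c/2})$ if $c$ is even. In both cases the quotient of $\Pi$ by this annihilator is the cohomology ring of $\Gr(y,\C^{\fl{(n-1)/2}})$ with doubled degrees.

The deck transformation fixes $\Pi$ and $z$, and negates $e$ and $e'$. A reflection in $\GL_\xi=\mathrm O(n)$ fixes $\Pi$ and $e$, and negates $e'$. It also negates $z$, since for $r$ odd it reverses the orientation of the oriented Grassmannian. Thus $H^\bullet(U,\chi)^{\GL_\xi}$ equals $\Pi$ if $\chi$ is trivial. If $\chi$ is non-trivial, it equals $\Pi\cdot e$ for $r$ even and vanishes for $r$ odd. This gives the table. Purity holds because characteristic classes of algebraic principal bundles are pure \cite[Section~9.1]{Del74}.
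\end{proof}

\subsection{The proof of Theorem~\ref{thm:orbit}}

Let $Y\subseteq B\times X$ be the vector bundle with fibers $R_1\oo R_2$, $\bigwedge^2R$ or $\Sym^2R$. Each fiber is a regular space of matrices with $N=r$. The projection $\pi:Y\to X$ is proper, and it identifies the open set of non-degenerate elements of $Y$ with $O_r$. Hence $J_r^\e=\pi_*\mc P$, where $\mc P$ is the direct image of $\mc L_r^\e$ in $Y$. In a local trivialization, $\mc P$ is the pull-back of the module $P^\e$ on the fiber. By Lemma~\ref{lem:weightsP}, its simple quotient $\mc C$ is pure of weight $d_r+\ell^\e(r)$.

\begin{proof}[Proof of (a)]
Let $\rho:B\times X^\vee\to Y^\vee$ be the restriction of forms, and let $\mathrm{pr}:B\times X^\vee\to X^\vee$ be the projection. For an equivariant $\D_Y$-module $\mc M$, the usual compatibilities of the Fourier transform with linear maps and with change of base \cite{Bry86} give a natural isomorphism
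\[\F(\pi_*\mc M)\simeq \mathrm{pr}_*\,\rho^\circ\,\F(\mc M),\]
where $\rho^\circ$ is the exact pull-back of $\D$-modules along the smooth map $\rho$. This isomorphism respects the action of $H^\bullet(B)$, because the Fourier transform over $B$ commutes with tensoring by complexes pulled back from $B$.

Apply this to $\mc P\to\mc C$. By Lemma~\ref{lem:fourier} and equivariance, the restriction of $\rho^\circ\F(\mc P)\to\rho^\circ\F(\mc C)$ to $B\times\{\xi\}$ is the map from the extension by zero of $\chi$ to its intermediate extension. So $V^j(J_r^\e)\to V^j(\pi_*\mc C)$ is the natural map
\begin{equation}\label{eq:Hc}
H_c^{j+\dim B}(U,\chi)^{\GL_\xi}\lra IH^{j+\dim B}(B,\chi)^{\GL_\xi}.
\end{equation}
By Poincar\'e duality, $V^j(J_r^\e)$ is dual to $H^{\dim B-j}(U,\chi)^{\GL_\xi}$. We thus obtain $\Phi(J_r^\e)$ from the polynomial in Lemma~\ref{lem:U} by replacing $q$ with $q^{-1}$ and multiplying by $q^{\dim B}$. This gives (a); in the symmetric case we use that $\dim B=r(n-r)=d_r-\binom{r+1}2$. Lemma~\ref{lem:U} also shows that
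\begin{equation}\label{eq:cyclic}
V^\bullet(J_r^\e)\text{ is generated over }H^\bullet(B)\text{ by one homogeneous element.}\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of (b)]
The kernel of $H^i_c(U,\chi)\to IH^i(B,\chi)$ comes from the $(i-1)$-st cohomology of the compact variety $B\setminus U$ with coefficients in the intersection complex, so it has weights $<i$. The source of \eqref{eq:Hc} is pure of weight $j+\dim B$ by Lemma~\ref{lem:U}, hence \eqref{eq:Hc} is injective. In other words, $D_0$ is not a composition factor of the kernel of $H^j(J_r^\e)\to H^j(\pi_*\mc C)$. This last map is a morphism of mixed Hodge modules on $X$, and its target is pure of weight $d_r+\ell^\e(r)+j$ since $\pi$ is proper. This proves the claim about the level. Note that the Fourier transform was only applied to the underlying $\D$-modules.

The classes in $H^\bullet(B,\Q)$ are algebraic, so they act on $H^\bullet(J_r^\e)$ by morphisms of mixed Hodge modules, up to Tate twist. Consider the Hodge structures given by the $D_0$-isotypic parts of $\gr^WH^j(J_r^\e)$. By \eqref{eq:cyclic}, the first non-zero one is one-dimensional and generates the others, so all of them are sums of Tate structures. The same argument on the slices shows that $J_r^\e$ is Tate.
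\end{proof}

\begin{proof}[Proof of (c)]
We may assume that $X$ is regular, and also that $r<N$ since $J_N^\e=P^\e$. By Lemma~\ref{lem:type} and \eqref{eq:ch} we only need to consider the modules $H^j(J_r^\e)^{\ch}$.

Suppose first that $D_r^\e$ belongs to the chain of $P^\e$. By Lemma~\ref{lem:addQ}, it suffices to show that the action map
\begin{equation}\label{eq:action}
H^\bullet(B)\oo Q_r^\e\lra H^\bullet(J_r^\e)^{\ch}
\end{equation}
is surjective. Let $D_s^\e$ be a member of the chain with $s\leq r$. On the slice at $O_s$, the map $O'_{r-s}\to B$ factors through the standard embedding $B'\to B$, and $H^\bullet(B)\to H^\bullet(B')$ is onto. So \eqref{eq:cyclic} shows that $V_s(H^\bullet(J_r^\e))=V^\bullet(J'^{\,\e}_{r-s})$ is generated over $H^\bullet(B)$ by its lowest non-zero graded piece. This piece is $V_s(Q_r^\e)$, because $D_s^\e$ is a composition factor of $Q_r^\e=H^0(J_r^\e)$. Hence \eqref{eq:action} is surjective.

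If $D_r^\e$ is not in the chain, then $X$ is symmetric and there are two possibilities. If $\e=1$ and $n-r$ is odd, then (a), applied on the slices, shows that the composition factors of $H^\bullet(J_r^1)$ are modules $D_s^1$ with $r-s$ even. None of these is in the chain of $P^1$. If $\e=0$ and $n-r$ is even, then $H^\bullet_{\Ob r}(S)^{\ch}=H^\bullet_{\Ob{r-2}}(S)^{\ch}=0$ by (F2), where $\Ob{-1}=\emptyset$. The long exact sequences of local cohomology give
\[H^j_{O_r}(S)^{\ch}\simeq H^{j+1}_{\Ob{r-1}}(S)^{\ch}\simeq H^{j+1}_{O_{r-1}}(S)^{\ch}.\]
Since $R\Gamma_{O_i}(S)$ is a shift of $J_i$ and $D_{r-1}$ belongs to the chain, we are reduced to the first case.
\end{proof}

\section{Local cohomology of the simple modules}\label{sec:simples}

The goal of this section is to prove Theorem~\ref{thm:simples}, together with the following.

\begin{theorem}\label{thm:simples-structure}
For $0\leq s\leq t<p\leq N$, the complex $R\Gamma_{\Ob t}(D_p^\e)$ is Tate, it has level $d_p+\kappa(t-s)$ at $D_s^\e$, and its cohomology modules lie in $\add(Q)$.
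\end{theorem}

\subsection{Adding one orbit at a time}\label{subsec:setup}

We prove both theorems by induction on $N$. The multiplicity and the level of $D_s^\e$ can be computed on the slice at $O_s$, where the asserted formulas become the ones for $s=0$. So for these two assertions we only need to consider $D_0$.

Fix $p\geq1$ and $\e$, and put $K_t=R\Gamma_{\Ob t}(D_p^\e)$ and $E_t=R\Gamma_{O_t}(D_p^\e)$. We have $K_{-1}=0$, $K_p=D_p^\e$, $V^\bullet(K_p)=0$, and distinguished triangles
\begin{equation}\label{eq:triangle}
K_{t-1}\lra K_t\lra E_t\overset{+1}{\lra}.
\end{equation}
By Lemma~\ref{lem:purity} and Theorem~\ref{thm:orbit}, the cohomology of $E_t$ lies in $\add(Q)$, the level of $E_t$ at $D_0$ is $d_p+\ell^\e(t)$, and
\begin{equation}\label{eq:PhiE}
\Phi(E_t)=\Phi\bigl(R\Gamma_{O'_0}(D'^{\,\e}_{p-t})\bigr)\cdot\Phi(J_t^\e).
\end{equation}
For $1\leq t<p$ the first factor is known by induction, and for $t=p$ it equals $1$. Induction also shows that $E_t$ is Tate for $t\geq1$. Descending from $t=p$ in \eqref{eq:triangle}, we conclude that every $K_t$ is Tate.

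Let $t<p$. The complex $K_t$ is an iterated extension of $E_0,\dots,E_t$. The cone $C$ of $K_t\to K_p$ is an iterated extension of $E_{t+1},\dots,E_p$, and the connecting map gives $V^{j-1}(C)\simeq V^j(K_t)$. Hence the level of $K_t$ at $D_0$ is
\begin{equation}\label{eq:bounds}
\leq\ d_p+\max_{r\leq t}\ell^\e(r)\qquad\text{and}\qquad\geq\ d_p-1+\min_{t<r\leq p}\ell^\e(r),
\end{equation}
where the indices with $E_r=0$ may be ignored.

\subsection{General and skew-symmetric matrices}\label{subsec:standard}

Here $\ell^0(r)=r$, so \eqref{eq:bounds} says that $K_t$ has level $d_p+t$ at $D_0$. Consequently $V^\bullet(K_{t-1})\to V^\bullet(K_t)$ is zero for $1\leq t\leq p$. The same holds on all slices, so $K_{t-1}\to K_t$ is zero on cohomology, and we get exact sequences
\[0\lra H^j(K_t)\lra H^j(E_t)\lra H^{j+1}(K_{t-1})\lra0.\]
By Lemma~\ref{lem:addQ}, the cohomology of $K_{t-1}$ lies in $\add(Q)$. Moreover $\Phi(K_{t-1})=q\,(\Phi(E_t)-\Phi(K_t))$, and by \eqref{eq:PhiE} and \eqref{eq:trinomial} we have for $t\geq1$
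\[\Phi(E_t)=q^{\gamma(p-t)+bp}\binom Np_{q^a}\binom pt_{q^a}.\]
Now $\binom pt_{q^a}-\binom{p-1}t_{q^a}=q^{a(p-t)}\binom{p-1}{t-1}_{q^a}$ and $\gamma(i+1)=\gamma(i)+1+ai$. Descending induction from $\Phi(K_p)=0$ then yields
\[\Phi(K_t)=q^{\gamma(p-t)+bp}\binom Np_{q^a}\binom{p-1}t_{q^a},\]
which proves Theorem~\ref{thm:simples}(a).

\subsection{Symmetric matrices and non-trivial local systems}

Let $\e=1$. The element $-1\in\GL$ acts trivially on $X$ and on $D_0$. It acts by $(-1)^p$ on $D_p^1$, hence on its local cohomology. So $\Phi(K_t)=0$ for all $t$ if $p$ is odd. Applying this on the slices, we find for any $p$ that only modules $D_s^1$ with $p-s$ even occur in the cohomology of $K_t$. By Lemma~\ref{lem:purity} we also get $E_t=0$, hence $K_{t-1}\simeq K_t$, whenever $p-t$ is odd.

It is therefore enough to consider the slices on which $p$ is even. There the triangles \eqref{eq:triangle} become $K_{2t-2}\to K_{2t}\to E_{2t}$. We have $\ell^1(2t)=t$, and $\Phi(J^1_{2t})$ equals $\Phi(J_t)$ for skew-symmetric matrices of the same size. The argument of Section~\ref{subsec:standard} now applies without change. It shows that $K_{2t}$ has level $d_p+t$ at $D_0$, and that $\Phi(K_{2t})$ is given by the skew-symmetric formula. For $p$ of either parity and $p-t$ even, it also shows that $H^{j+1}(K_{t-1})$ is a quotient of $H^j(E_t)$. This proves Theorem~\ref{thm:simples}(b), and Theorem~\ref{thm:simples-structure} for $\e=1$.

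\subsection{Symmetric matrices and trivial local systems}

Let $\e=0$, so that $\ell^0(r)=\lceil r/2\rceil$. For $t$ even the two bounds in \eqref{eq:bounds} agree, and $K_t$ has level $d_p+t/2$ at $D_0$. For $t$ odd they differ by one. We settle this case by comparing $D_p$ with the polynomial ring.

\begin{lemma}\label{lem:compare}
For $t\leq p$ there is a morphism $D_p\to\bigoplus_iS[k_i]$ in the derived category of $\D_X$-modules that becomes an isomorphism after applying $R\Gamma_{O_t}$.
\end{lemma}

\begin{proof}
Let $IC$ be the intersection complex of $\Ob p$, and let $z\in O_t$ be the origin of the slice. By the Riemann--Hilbert correspondence and duality, we need a map from a sum of shifted constant sheaves on $X$ to $IC$ that is an isomorphism along $O_t$. Since $O_t$ is connected, this can be checked at $z$. It thus suffices to prove that $H^k(X,IC)\to H^k(IC_z)$ is onto for all $k$, as we can then lift a basis of the stalk.

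On the open set $X_t\simeq A\times X'$ of \eqref{eq:product}, the complex $IC$ is the shifted pull-back of the intersection complex $IC'$ of $\overline{O}{}'_{p-t}$. As in the proof of Lemma~\ref{lem:purity}, $H^\bullet(X',IC')$ is pure and equal to the stalk at the origin. Its pull-back gives a substructure of $H^k(X_t,IC)$ of weight $k+d_p$ that maps onto $H^k(IC_z)$. In the exact sequence
\[H^k(X,IC)\lra H^k(X_t,IC)\lra H^{k+1}_{X\setminus X_t}(X,IC)\]
the last term has weights $\geq k+1+d_p$. So these classes extend to $X$.
\end{proof}

Let $t<p$ be odd. By Lemma~\ref{lem:compare}, the map $V^\bullet(K_t)\to V^\bullet(E_t)$ factors through a sum of shifts of $V^\bullet(R\Gamma_{\Ob t}(S))$, and this vanishes by (F2). Hence $V^\bullet(K_{t-1})\to V^\bullet(K_t)$ is onto, and $K_t$ has level $d_p+(t-1)/2$ at $D_0$. This proves the assertion about levels. Comparing the levels of $K_{t-1}$ and $K_t$ for $t$ even, and recalling that $V^\bullet(K_p)=0$, we conclude for $1\leq t\leq p$ that
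\begin{equation}\label{eq:alternate}
V^\bullet(K_{t-1})\lra V^\bullet(K_t)\quad\text{is surjective for $t$ odd, and zero for $t$ even.}
\end{equation}

We show next, by descending induction on $t\leq p$, that $H^j(K_{t-1})\in\add(Q)$. Consider the exact sequence
\[H^{j-1}(E_t)^{\ch}\lra H^j(K_{t-1})^{\ch}\overset{\varphi}{\lra}H^j(K_t)^{\ch}.\]
By Lemma~\ref{lem:addQ} and \eqref{eq:ch}, it suffices to know that the image of $\varphi$ is in $\add(Q)$. If $t=p$ then $\varphi=0$, since $D_p$ has no submodule with smaller support. If $t<p$, the composition factors involved are modules $D_s$ with $n-s$ odd. Applying \eqref{eq:alternate} on the corresponding slices, we see that $\varphi$ is zero for $n-t$ odd and surjective for $n-t$ even. In the second case its image lies in $\add(Q)$ by induction. This completes the proof of Theorem~\ref{thm:simples-structure}.

\begin{proof}[Proof of Theorem~\ref{thm:simples}(c)]
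All Gaussian binomials in this proof are in the variable $u=q^{-4}$. Let $x=\fl{p/2}$ and $\nu=\fl{(n-1)/2}$, and write $\Phi(K_t)=q^{d_p-y(2y+3)}g_t$ with $y=\fl{t/2}$. For $t\geq1$, the first factor in \eqref{eq:PhiE} is $q^{d_p-d_t}\binom{\fl{(p-t)/2}+k}{k}$ by induction. By \eqref{eq:alternate},
\[\Phi(K_{t-1})=\Phi(K_t)+q\,\Phi(E_t)\quad(t\text{ odd}),\qquad\Phi(K_{t-1})=q\,(\Phi(E_t)-\Phi(K_t))\quad(t\text{ even}).\]
Using Theorem~\ref{thm:orbit}(a), these relations become
\begin{align}
g_{2y}&=g_{2y+1}+\binom{\fl{(p-1)/2}-y+k}{k}\binom\nu y&&(1\leq 2y+1\leq p),\label{eq:rec1}\\
g_{2y-1}&=u^y\left(\binom{x-y+k}{k}\binom\nu y-g_{2y}\right)&&(2\leq2y\leq p).\label{eq:rec2}
\end{align}
Together with $g_p=0$ they determine all the $g_t$. If $p$ is odd, the solution is $g_{2y+1}=0$ and $g_{2y}=\binom{x-y+k}k\binom\nu y$, as claimed.

If $p=2x$ then $\nu=x+k-1$, and by \eqref{eq:pascal} the claimed values are
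\[g_{2y+1}=u^x\binom\nu x\binom{x-1}y,\qquad g_{2y}=\left(u^x\binom\nu x+\binom\nu{x-1}\right)\binom{x-1}y.\]
They satisfy $g_p=0$, and \eqref{eq:rec1} follows from \eqref{eq:trinomial}. For \eqref{eq:rec2}, we use \eqref{eq:pascal} and \eqref{eq:trinomial} to write
\[\binom{x-y+k}{k}\binom\nu y=u^{x-y}\binom\nu x\binom xy+\binom\nu{x-1}\binom{x-1}y.\]
The right side of \eqref{eq:rec2} is then
\[u^x\binom\nu x\left(\binom xy-u^y\binom{x-1}y\right)=u^x\binom\nu x\binom{x-1}{y-1}=g_{2y-1}.\qedhere\]
\end{proof}

\section{Local cohomology of arbitrary equivariant modules}\label{sec:modules}

We now pass from the simple modules to the modules $Q_p^\e$, and from these to all indecomposables. If $X$ is not regular then every indecomposable is simple, and Theorems~\ref{thm:structure} and~\ref{thm:Q} follow from Theorem~\ref{thm:simples-structure} and Lemma~\ref{lem:split}. We assume from now on that $X$ is regular.

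\subsection{Local cohomology of the modules $Q_p^\e$}

\begin{proposition}\label{prop:Q}
For $t<p$ and all $j$, the map $H^j_{\Ob t}(Q_p^\e)\to H^j_{\Ob t}(Q_p^\e/D_p^\e)$ is zero.
\end{proposition}

\begin{proof}
We may assume that $D_p^\e=C_i$ belongs to the chain, since otherwise the target vanishes. For $j=0$ the source vanishes, so let $j\geq1$. By Lemma~\ref{lem:weightsP}, up to a Tate twist we have $Q_p^\e=P^\e/M$, where $M$ has composition factors $C_{i+1},\dots,C_\ell$. If $\omega$ is the weight of $C_i$ in $P^\e$, then $M$ has weights $\leq\omega-1$ and $Q_p^\e/D_p^\e$ has weights $\geq\omega+1$.

The polynomial $f$ vanishes on $\Ob t$ and acts invertibly on $P^\e$, so $R\Gamma_{\Ob t}(P^\e)=0$ and $H^j_{\Ob t}(Q_p^\e)\simeq H^{j+1}_{\Ob t}(M)$. By Theorem~\ref{thm:simples-structure}, every copy of $D_s^\e$ in this module has weight at most $\omega+j+\kappa(t-s)$. The composition factors of $Q_p^\e/D_p^\e$ that are supported in $\Ob t$ have no higher local cohomology. Applying Theorem~\ref{thm:simples-structure} to the other factors, we see that every copy of $D_s^\e$ in the target has weight at least $\omega+1+j+\kappa(t-s)$. So the image has no composition factors.
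\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Proposition~\ref{prop:Q} gives exact sequences of mixed Hodge modules
\[0\lra H^{j-1}_{\Ob t}(Q_p^\e/D_p^\e)\lra H^j_{\Ob t}(D_p^\e)\lra H^j_{\Ob t}(Q_p^\e)\lra0,\]
which prove (a). By Theorem~\ref{thm:simples-structure} and Lemma~\ref{lem:addQ}, the last two terms are Tate, lie in $\add(Q)$, and contain $D_s^\e$ only in weight $d_p+j+\kappa(t-s)$. Part (b) now follows from Lemma~\ref{lem:split}, the twist of each summand being determined by the weight of its socle.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:structure}}

Let $M$ be an indecomposable object of $\modG$. If $M$ is a string, we cut it at each non-zero arrow $\beta_i$, and call the resulting strings $M_1,\dots,M_h$ the \defi{segments} of $M$, ordered by increasing support. If $M$ lies in a semi-simple block, it is its own only segment. A segment $M_i$ has a simple socle $D_{p_i}^\e$ and embeds in $Q_{p_i}^\e$. The quotient $Q^\e_{p_i}/M_i$ is zero or one of the modules $Q_s^\e$. The following result implies Theorem~\ref{thm:structure}, and together with Theorems~\ref{thm:simples} and~\ref{thm:Q} it gives all the multiplicities.

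\begin{theorem}\label{thm:arbitrary}
The module $H^0_{\Ob t}(M)$ is the submodule of $M$ formed by the segments with $p_i\leq t$. For $j\geq1$,
\[H^j_{\Ob t}(M)\simeq\bigoplus_{i\,:\,p_i>t}\left(H^j_{\Ob t}(Q^\e_{p_i})\oplus H^{j-1}_{\Ob t}(Q^\e_{p_i}/M_i)\right)\in\add(Q).\]
\end{theorem}

\begin{proof}
Suppose first that $M$ is a single segment, with socle $D_p^\e$. If $p\leq t$ then $M$ is supported in $\Ob t$ and the claim is clear. If $p>t$ then $H^0_{\Ob t}(M)=0$. The surjection $Q_p^\e\to Q_p^\e/M$ factors through $Q_p^\e/D_p^\e$, so it is zero on local cohomology by Proposition~\ref{prop:Q}. We obtain exact sequences
\[0\lra H^{j-1}_{\Ob t}(Q_p^\e/M)\lra H^j_{\Ob t}(M)\lra H^j_{\Ob t}(Q_p^\e)\lra0.\]
The outer terms are in $\add(Q)$, so the middle one is too by Lemma~\ref{lem:addQ}. It is isomorphic to their direct sum, since a module in $\add(Q)$ is determined by its class.

In general the arrows $\beta_i$ point towards smaller supports, so there is an exact sequence
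\begin{equation}\label{eq:cut}
0\lra M'\lra M\lra M_h\lra0,
\end{equation}
where $M'$ is the string with segments $M_1,\dots,M_{h-1}$. We claim that \eqref{eq:cut} splits as a sequence of $S$-modules. By (F1), there is an inequality $\lambda_i\geq c$ that holds for all irreducible $\GL$-components of $M_h$ and for none of $M'$. Let $M''$ be the sum of the components of $M$ that satisfy it, so that $M=M'\oplus M''$. By Pieri's rule, multiplication by linear forms sends the component of weight $\lambda$ into components of weights $\mu$ with $\mu_i\geq\lambda_i$. Hence $M''$ is an $S$-submodule, proving the claim.

The connecting maps in the long exact sequence of local cohomology depend only on the underlying $S$-modules, so they vanish for \eqref{eq:cut}. Therefore $H^j_{\Ob t}(M)$ is an extension of $H^j_{\Ob t}(M_h)$ by $H^j_{\Ob t}(M')$ in $\modG$, and we conclude by induction on $h$ using Lemma~\ref{lem:addQ}.
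\end{proof}

\subsection{The proof of Theorem~\ref{thm:lyub}}

Let $X=\Sym^2\C^n$ and $u=q^{-4}$. The only non-zero local cohomology group of $S$ along $\Ob{n-1}$ is $H^1_{\Ob{n-1}}(S)=S_f/S$, and $H^i_{O_0}(S_f/S)=H^{i+1}_{O_0}(S)$. This gives $L_{n-1}(q,w)=(qw)^{d-1}$.

Let $p\leq n-2$. By Theorem~\ref{thm:simples}(c) applied to $S=D_n$, the coefficient of $[D_s]$ in $H_p(S;q)$ vanishes unless $p-s=2y\geq0$, in which case it is
\[m_s(q)=q^{d-d_s-y(2y+3)}\binom{\fl{(n-s-1)/2}}{y}_u.\]
Write $H_p(S;q)=\sum_s[Q_s]\cdot\mu_s(q)$ and $H_0(Q_s;q)=[D_0]\cdot h_s(q)$. By Theorem~\ref{thm:structure},
\[L_p(q,w)=\sum_s h_s(q)\cdot w^d\mu_s(w^{-1}).\]
It thus suffices to show that only the indices with $p-s=2y\geq0$ contribute, and that for these
\begin{equation}\label{eq:final}
\mu_s(q)=q^{d-d_s-y(2y+3)}\binom{(n'-s-2)/2}{y}_u,\qquad h_s(q)=q^{d_s}\binom{\fl{n'/2}}{\fl{s/2}}_u.
\end{equation}
We will use the case $t=0$ of Theorem~\ref{thm:simples}(c), namely
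\begin{equation}\label{eq:costalk}
H_0(D_s;q)=[D_0]\cdot q^{d_s}\binom{\fl{s/2}+\lceil(n-s)/2\rceil}{\fl{s/2}}_u,
\end{equation}
which holds trivially for $s=0$ as well.

If $n-p$ is even, then $n'=n$ and $Q_s=D_s$ for the relevant $s$. So $\mu_s=m_s$, and \eqref{eq:final} follows from \eqref{eq:costalk}.

If $n-p$ is odd, then $n'=n-1$ and $[Q_s]=[D_s]+[D_{s-2}]+\cdots$, so $\mu_s=m_s-m_{s+2}$. With $i=(n-s-1)/2\geq1$ we have $d_{s+2}-d_s=4i+1$, and therefore by \eqref{eq:pascal}
\[\mu_s(q)=q^{d-d_s-y(2y+3)}\left(\binom iy_u-u^{i-y}\binom{i-1}{y-1}_u\right)=q^{d-d_s-y(2y+3)}\binom{i-1}y_u.\]
This is the first formula in \eqref{eq:final}. For the second, put $\nu=\fl{(n-1)/2}$ and $x=\fl{s/2}$, so that the binomial in \eqref{eq:costalk} is $\binom{\nu+1}x_u$. If $s\leq1$ then $Q_s=D_s$ and the formula holds. If $s\geq2$ then $Q_s/D_s=Q_{s-2}$ and $d_s-d_{s-2}=4(\nu+1-x)+1$. Theorem~\ref{thm:Q}(a), induction on $s$, and \eqref{eq:pascal} give
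\[h_s(q)=q^{d_s}\left(\binom{\nu+1}x_u-u^{\nu+1-x}\binom\nu{x-1}_u\right)=q^{d_s}\binom\nu x_u,\]
which completes the proof.\qed

\end{document}
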